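\documentclass[a4paper,10pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem-nonum}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\pr}{\operatorname{pr}}

\title{Counting projections of Veronese varieties}
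\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take two general projections of the $d$-th Veronese embedding of~$\p^n$, one in~$\p^a$ and one in~$\p^b$. For all values of the parameters, we decide whether both come from a common projection in~$\p^c$, and we count the possibilities when there are finitely many. The case $n=1$ is a theorem of Gallet and Schicho. The proof computes the equivariant class of a general orbit closure in any Grassmannian of any representation of a connected reductive group, when the stabilizer is finite. In particular it gives the degree of the orbit closure of a general hypersurface of degree at least three, in any dimension. For quartic surfaces this degree is $270\,351\,360$.
\end{abstract}

\maketitle

\section*{Introduction}

Gallet and Schicho~\cite{GS} counted the rational curves that project onto two given rational curves of the same degree. We solve this problem with the projective line replaced by a projective space of any dimension. We work over~$\C$. A \emph{Veronese projection of type $(n,d)$} is the closure of the image of a map $\p^n\dashrightarrow\p^a$ given by linearly independent forms of degree~$d$. The question is:
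\begin{itemize}
 \item[\textbf{given}] two general Veronese projections $X_a\subseteq\p^a$ and $X_b\subseteq\p^b$ of type $(n,d)$, and an integer $c\ge a,b$,
 \item[\textbf{find}] a Veronese projection $X_c\subseteq\p^c$ of the same type, and linear projections $\pi_a$ and~$\pi_b$ that map $X_c$ dominantly to~$X_a$ and to~$X_b$.
\end{itemize}
We call $(X_c,\pi_a,\pi_b)$ a \emph{common lift}, and we identify lifts that differ by an automorphism of~$\p^c$.

Put $W=\C[z_0,\dots,z_n]_d$ and $G=\PGL(n+1,\C)$. In terms of linear systems, the question reads:
\begin{itemize}
 \item[\textbf{given}] general subspaces $V_a,V_b\subseteq W$ of dimensions $a+1$ and $b+1$,
 \item[\textbf{find}] the set $\Sol=\{\sigma\in G : \dim(V_a+\sigma V_b)\le c+1\}$.
\end{itemize}
Throughout the paper we write
\[
 N=\tbinom{n+d}{n}-1,\qquad m=\dim G=n^2+2n,\qquad p=a+b+1-c,\qquad q=N-c .
\]
We assume $0\le a,b\le c$ and $p,q\ge1$, since otherwise $\Sol$ is empty or all of~$G$. The expected codimension of~$\Sol$ is~$pq$, so a finite answer is expected when
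\begin{equation}\label{eq:star}\tag{$\ast$}
 pq=m .
\end{equation}

The answer is a sum over orderings of the monomials. View the exponents $\chi\in\Z^{n+1}$ of the monomials of degree~$d$ as linear forms. The hyperplanes $\chi=\chi'$ cut the cone
\[
 \mathcal C=\bigl\{\omega\in\R^{n+1}:\omega_0\ge\dots\ge\omega_n,\ \textstyle\sum\omega_i=0\bigr\}
\]
into \emph{chambers}. On a chamber~$C$ the exponents are ordered, say $\chi_0>\dots>\chi_N$. Take variables $x=(x_0,\dots,x_n)$ and $y=(y_0,\dots,y_n)$, and set
\[
 K^C_{i,j}=\sum_{k=j}^{i}h_{i-k}\bigl(\chi_0(x),\dots,\chi_k(x)\bigr)\,
 e_{k-j}\bigl(\chi_0(y),\dots,\chi_{k-1}(y)\bigr),
\]
where $h$ and $e$ are the complete and the elementary symmetric polynomials. Let $E_C$ be the rational function $E_C(\omega)=\int_{C^\vee}\exp(-\mu(\omega))\,d\mu$, where $C^\vee$ is the dual cone and the measure is normalized by the lattice $M=\{\mu\in\Z^{n+1}:\sum\mu_i=0\}$. If $C$ is defined by $n$ inequalities $\mu_i\ge0$, then $E_C=|\det_M(\mu_1,\dots,\mu_n)|/(\mu_1\cdots\mu_n)$. Finally, with $\Delta(x)=\prod_{i<j}(x_i-x_j)$, put
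\[
 \langle F\rangle=\sum_{\rho,\rho'\in\mathfrak S_{n+1}}\frac{F(\rho x,\rho' y)}{\Delta(\rho x)\,\Delta(\rho' y)} .
\]
Our main result is the following (Theorem~\ref{thm:lifts}).

\begin{theorem-nonum}
Let $X_a\subseteq\p^a$ and $X_b\subseteq\p^b$ be general Veronese projections of type $(n,d)$, with $a,b>n$.
\begin{itemize}
 \item[(1)] A common lift in~$\p^c$ exists if and only if $pq\le m$.
 \item[(2)] If $pq=m$, the number of common lifts is
 \[
  \Bigl\langle\,\sum_C E_C(x+y)\,\det\bigl(K^C_{b+q-i,\,b-j}\bigr)_{0\le i,j<p}\Bigr\rangle .
 \]
 In particular, this rational function of $x$ and $y$ is constant.
\end{itemize}
\end{theorem-nonum}

For $n=1$ there is a single chamber, and we recover the two formulas of~\cite{GS}. For $n=2$ and $d=3$, the theorem says that two general surfaces of this type in~$\p^3$ have $21\,240$ common lifts in~$\p^5$. When $pq<m$ we find the dimension and the degree of~$\Sol$. When $pq=m$, the number above is the sharp bound for the number of isolated solutions for arbitrary $V_a$ and~$V_b$. We do not compute the exact number for special subspaces.

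The problem amounts to finding the class of the orbit closure of~$V_b$ in a Grassmannian. For $n=1$, Deopurkar and Patel~\cite{DP} computed this class for every linear series, and Deopurkar~\cite{Deo} treated reducible representations of~$\GL(2)$. For $n\ge2$ there are results on pencils and nets of conics~\cite{Goel,Cho} and on pencils of quadric surfaces~\cite{Kri}. The case $b=0$ asks for the degree of the orbit closure of a hypersurface. Aluffi and Faber solved it for plane curves~\cite{AF93,AF00}. For general cubic surfaces the answer $96\,120$ was found numerically in~\cite{BTW} and proved by Deopurkar, Patel and Tseng~\cite{DPT}. To our knowledge, it was not known for general hypersurfaces with $n,d\ge3$ in any other case. Theorem~\ref{thm:nodes} gives it for all of them, and for surfaces the result is as follows (Theorem~\ref{thm:surfaces}).

\begin{theorem-nonum}
The orbit closure of a general surface of degree $d\ge4$ in~$\p^3$ has degree
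\begin{multline*}
 d^{15}-23378355\,d^6+301204820\,d^5-1561932330\,d^4\\
 +4057402884\,d^3-5256602880\,d^2+2701788480\,d .
\end{multline*}
\end{theorem-nonum}

The papers \cite{AF93,GS,DP} fix $V_b$ and resolve the map $\sigma\mapsto\sigma V_b$ by blowing up. This is already difficult for cubic surfaces~\cite{CS}. We let $V_b$ vary instead, so that $G$ acts on both sides and no resolution is needed. We then localize on a toroidal compactification of~$G$, where the graph of the action degenerates to a union of products of Schubert varieties. Both this use of localization and the degeneration of the diagonal go back to Brion and Brion--Polo~\cite{Bri98,BP,Bri03}, who studied a group acting on its own flag varieties.

Section~\ref{sec:linear} relates the two forms of the problem. Section~\ref{sec:existence} decides when solutions exist. Section~\ref{sec:formula} proves the formula and its version for reductive groups. Section~\ref{sec:hyper} treats hypersurfaces.

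\section{From Veronese projections to linear systems on \texorpdfstring{$\p^n$}{projective space}}
\label{sec:linear}

In this section $a,b>n$. Let $f_a\colon\p^n\to X_a$ and $f_b\colon\p^n\to X_b$ be given by bases of general subspaces $V_a$ and~$V_b$. These maps are general projections of the Veronese variety to spaces of dimension greater than~$n$. Hence they are finite birational morphisms, and $X_a$ and~$X_b$ have degree~$d^n$. The following translation extends the one in~\cite{GS}.

\begin{proposition}\label{prop:translation}
Common lifts of $X_a$ and $X_b$ correspond bijectively to pairs $(\sigma,V_c)$, where $\sigma\in G$ and $V_c\subseteq W$ is a subspace of dimension $c+1$ containing $V_a+\sigma V_b$.
\end{proposition}

\begin{proof}
Take a lift, and let $f_c$ parametrize~$X_c$. The map $g=\pi_a\circ f_c$ is given by forms of degree~$d$ and dominates~$X_a$. The pullbacks of $n$ general hyperplanes meet in the base locus of~$g$ and in $d^n\deg g$ further points. By B\'ezout's theorem \cite[Example~12.3.1]{Ful}, this intersection has at most $d^n$ irreducible components. So $g$ is birational and has no base points. It is therefore the normalization of~$X_a$, and $g=f_a\circ\tau_a$ for a unique automorphism~$\tau_a$ of~$\p^n$. Likewise $\pi_b\circ f_c=f_b\circ\tau_b$.

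Reparametrize so that $\tau_a$ is the identity. Then $f_c=(\pi_a|_{X_c})^{-1}\circ f_a$ is determined by the lift. Let $V_c$ be the span of its components, and let $\sigma$ be pullback by~$\tau_b$. Then $V_c$ contains $V_a$ and~$\sigma V_b$, and the pair $(\sigma,V_c)$ does not depend on the coordinates of~$\p^c$.

Conversely, given a pair, a basis of~$V_c$ defines~$f_c$, and the inclusions of $V_a$ and $\sigma V_b$ in~$V_c$ define $\pi_a$ and~$\pi_b$. The two constructions are mutually inverse.
\end{proof}

\section{Existence and finiteness of solutions}
\label{sec:existence}

From now on $a$ and $b$ need not exceed~$n$. Let $\G$ be the Grassmannian of $(b+1)$-dimensional subspaces of~$W$. The set $\Sol$ is the preimage, under $\sigma\mapsto\sigma V_b$, of
\[
 Z(V_a)=\{V\in\G:\dim(V_a+V)\le c+1\}.
\]
This is a Schubert variety of codimension~$pq$. On its dense open subset where $\dim(V_a+V)=c+1$, it is smooth with normal space $\Hom(V_a\cap V,\,W/(V_a+V))$. Varying $V_a$ translates it by~$\GL(W)$, so Kleiman's theorem~\cite{Kle} gives the following.

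\begin{lemma}\label{lem:kleiman}
For general $V_a$, the set $\Sol$ is empty or of pure dimension $m-pq$, and $\dim(V_a+\sigma V_b)=c+1$ on a dense subset of~$\Sol$.
\end{lemma}

To show that $\Sol$ is not empty when $pq\le m$, we construct one transverse solution. The Lie algebra $\gl=\gl(n+1)$ acts on~$W$ by the operators $z_i\,\partial/\partial z_j$. Call a graph \emph{almost regular} if its vertex degrees differ by at most one. We use Baranyai's theorem~\cite{Bar}: the edges of a complete graph can be partitioned into almost regular spanning subgraphs with any prescribed numbers of edges that add up to the total.

\begin{lemma}\label{lem:tangent}
Let $p,q\ge1$ satisfy $p+q\le N+1$ and $pq\le m$. There are a $p$-dimensional subspace $P\subseteq W$ and a linear map $\pi\colon W\to\C^q$ with $\pi(P)=0$ such that
\[
 \Theta\colon\gl\to\Hom(P,\C^q),\qquad L\mapsto\pi\circ L|_P,
\]
is surjective.
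\end{lemma}

\begin{proof}
We are asking for mutually orthogonal subspaces of $W$ and~$W^*$, of dimensions $p$ and~$q$, whose tensor product injects into~$\gl^*$. The representation $W^*$ is $W$ twisted by the automorphism $L\mapsto-L^{\mathsf T}$ of~$\gl$. So the statement is symmetric in $p$ and~$q$, and we may assume $p\le q$. Then $p\le n$. If $d=1$, then $\gl=\operatorname{End}(W)$ and the statement is clear. Let $d\ge2$.

\emph{Case $p=1$.} Let $P$ be spanned by $f=\sum z_j^d$. The space $\gl\cdot f$ is spanned by the monomials $z_iz_j^{d-1}$. Its dimension is $N+1$ if $d=2$ and $m+1$ if $d\ge3$. So $(\gl\cdot f)/P$ surjects onto~$\C^q$, and we extend this surjection to~$W$.

\emph{Case $p=n\ge2$.} Here $q\le n+2$. Let $P$ be spanned by the forms $z_j^d-z_0^d$, whose zero sets meet transversally. Fix a $d$-th root of unity different from~$1$. The point $(1:\dots:1)$ and the $n+1$ points obtained by replacing one coordinate by this root are common zeros, and they form a projective frame. Let $\pi$ be evaluation at $q$ of them. Then $\gl$ surjects onto the direct sum of their tangent spaces, and differentiation identifies each tangent space with~$P^*$.

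\emph{Case $2\le p\le n-1$.} We may assume $q=\lfloor m/p\rfloor$, since $\pi$ can be composed with a surjection. Take general vectors $v_0,\dots,v_n\in\C^p$, and let $P$ consist of the forms $\sum_j\ell(v_j)z_j^d$ with $\ell\in(\C^p)^*$. Any vectors $w_{ij}=w_{ji}\in\C^q$ occur as $\pi(z_iz_j^{d-1})$ for some~$\pi$. We must choose them so that
\begin{equation}\label{eq:tensors}
 \sum_j v_j\otimes w_{jj}=0
 \qquad\text{and}\qquad
 \text{the tensors } v_j\otimes w_{ij}\text{ span }\C^p\otimes\C^q .
\end{equation}
We regard the $w_{ij}$ as labels on the edges and loops of the complete graph on $\{0,\dots,n\}$.

Write $n=tp+s$ and $\binom{n+1}{2}=kp+r$, with $0\le r,s<p$. Since $m=n+2\binom{n+1}2$, we have $q=t+2k+e$ with $e=\lfloor(s+2r)/p\rfloor\le2$. Decompose
\[
 \C^q=Q_0\oplus Q_1\oplus\dots\oplus Q_k\oplus Q'
\]
with summands of dimensions $e,2,\dots,2,t$. Partition the edges into almost regular graphs $B_0,B_1,\dots,B_k$ with $r,p,\dots,p$ edges. Add loops to $B_0$ at $s$ distinct vertices, using those of smaller degree first. A loop counts as an edge and adds one to the degree, so $B_0$ stays almost regular. The degrees in each $B_l$ now add up to at least $p\dim Q_l$.

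Label the edges $\gamma$ of~$B_l$ by general vectors $w_\gamma\in Q_l$. We claim that the tensors $v_j\otimes w_\gamma$ with $j\in\gamma$ span $\C^p\otimes Q_l$. This is an open condition. So it suffices to find $p$ disjoint sets of vertices that each meet at least $\dim Q_l$ edges, and to specialize the $v_j$ in the $i$-th set to the $i$-th basis vector.

If $\dim Q_l=1$, almost regularity provides $p$ non-isolated vertices. Let $\dim Q_l=2$, and let $g$ be the number of vertices of degree at least two. Each of them is a suitable set, so we may suppose $g<p$. Then all degrees are at most two, and at least $2(p-g)$ vertices have degree one. There are at least three such vertices: their number is at least $2p$ if $g=0$, and it is $n+1-g$ if $g>0$. Each is adjacent to at most one of the others, so they contain $p-g$ disjoint non-adjacent pairs. These pairs complete the collection, and the claim follows.

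There remain $tp+1$ unlabelled loops, say at $0,\dots,tp$. Let $\epsilon_1,\dots,\epsilon_t$ be a basis of~$Q'$. For $1\le l\le t$, take a relation $\sum_jc_{lj}v_j=0$ in which $c_{lj}\neq0$ exactly for $(l-1)p\le j\le lp$. For $j\le tp$ put
\[
 w_{jj}=w_j'+\textstyle\sum_l c_{lj}\epsilon_l,\qquad w_j'\in Q_0 .
\]
Since $v_0,\dots,v_{tp}$ span~$\C^p$, we can choose the $w'_j$ so that the first condition in~\eqref{eq:tensors} holds. The tensors $v_j\otimes w_{jj}$ with $(l-1)p\le j<lp$ span $\C^p\otimes\epsilon_l$ modulo $\C^p\otimes(Q_0+\C\epsilon_1+\dots+\C\epsilon_{l-1})$. The second condition follows from the claim by induction on~$l$.
\end{proof}

\begin{proposition}\label{prop:existence}
For general $V_a$ and $V_b$, the set $\Sol$ is non-empty if and only if $pq\le m$.
\end{proposition}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:kleiman}. Suppose that it holds. Since $a,b\le c$, we have $p\le\min(a,b)+1$ and $p+q\le N+1$. Take $P$ and $\pi$ from Lemma~\ref{lem:tangent}. The map $\pi$ is surjective because $\Theta$ is, so its kernel has dimension $c+1$. Choose $V_a$ and $V_b$ with $V_a\cap V_b=P$ and $V_a+V_b=\ker\pi$.

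The surjectivity of~$\Theta$ says that $\sigma\mapsto\sigma V_b$ is transverse to~$Z(V_a)$ at the identity. By the implicit function theorem, all nearby pairs of subspaces have a solution. The pairs with a solution form a constructible set, which therefore contains a dense Zariski open set.
\end{proof}

\section{A formula for the degree of the set of solutions}
\label{sec:formula}

Let $\zeta_0,\dots,\zeta_b$ be the Chern roots of the dual of the tautological bundle on~$\G$. For a partition $\lambda=(\lambda_0,\dots,\lambda_b)$ with $\lambda_0\le N-b$, write $s_\lambda$ for the Schur polynomial in these roots. For any torus acting on~$W$, the $s_\lambda$ form a basis of the equivariant cohomology of~$\G$ over that of a point. The ordinary class of $Z(V_a)$ is $s_\lambda$, where $\lambda$ has $p$ parts equal to~$q$. We refer to~\cite{AnF} for equivariant cohomology, localization and Schubert classes.

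We begin with a form of the degeneration of the diagonal from~\cite{BP,Bri03}. Fix an ordered basis $f_0,\dots,f_N$ of~$W$. Let $W_j$ be spanned by $f_0,\dots,f_j$, and $W^j$ by the remaining basis vectors. For a subset $I=\{i_0>\dots>i_b\}$ of $\{0,\dots,N\}$, put $I_j=|I\cap\{0,\dots,j\}|$. The Schubert varieties
\begin{align*}
 \Omega^I&=\{V:\operatorname{rank}(V\to W/W^j)\le I_j\text{ for all }j\},\\
 \Omega_I&=\{V:\dim(V\cap W_j)\ge I_j\text{ for all }j\}
\end{align*}
have complementary dimensions. Their classes form dual bases, also equivariantly.

Let $\D\subseteq\GL(W)$ be the diagonal torus. Embed $\D/\C^*$ in~$\A^N$ by the ratios $t_j/t_{j-1}$, and let $F\subseteq\A^N\times\G\times\G$ be the closure of the set of triples $(t,V,tV)$. It is invariant under the action of $\D\times\D$ given by
\begin{equation}\label{eq:action}
 (g,g')\cdot(t,V,V')=(g\,t\,g'^{-1},\,g'V,\,gV').
\end{equation}

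\begin{lemma}\label{lem:diagonal}
All fibers of $F\to\A^N$ have dimension $\dim\G$. The equivariant class of~$F$ is the pullback of $\sum_I[\Omega^I\times\Omega_I]$ from $\G\times\G$.
\end{lemma}

\begin{proof}
Let $(0,V,V')$ be a limit of triples $(t_\nu,V_\nu,t_\nu V_\nu)$. There is a unique $I$ such that $V\to W/W^j$ has rank~$I_j$ for all~$j$. Fix $j$, and choose a subspace $L\subseteq V$ of dimension~$I_j$ with $L\cap W^j=0$. Choose subspaces $L_\nu\subseteq V_\nu$ tending to~$L$. For large $\nu$, the $W^j$-component of a vector of~$L_\nu$ is bounded in norm by a fixed multiple of its $W_j$-component. All ratios of consecutive entries of~$t_\nu$ tend to zero, so every limit point of the sequence $t_\nu L_\nu$ is a subspace of~$W_j$. Hence $\dim(V'\cap W_j)\ge I_j$. This shows that the fiber over~$0$ lies in $\bigcup_I\Omega^I\times\Omega_I$, which has pure dimension $\dim\G$.

The set of points of~$\A^N$ with a larger fiber is closed and invariant under the torus. It does not contain~$0$, so it is empty.

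The class $[F]$ is the pullback of its restriction to $\{0\}\times\G\times\G$. By the first paragraph, this restriction is $\sum n_I[\Omega^I\times\Omega_I]$ with integers~$n_I$. After forgetting the action, it equals the restriction over $(1,\dots,1)$, which is the class of the diagonal. By duality, all $n_I$ equal~$1$.
\end{proof}

We will need two properties of the functions~$E_C$, whose definition makes sense for every full-dimensional polyhedral cone.
\begin{itemize}
 \item[(E1)] If $C$ is subdivided into full-dimensional cones~$C_i$, then $E_C=\sum E_{C_i}$.
 \item[(E2)] Let $\Pi$ be a full-dimensional polyhedron without lines, with recession cone~$C$. The sum of $E$ over the tangent cones at the vertices of~$\Pi$ is $E_C$ if $C$ is full-dimensional, and zero otherwise.
\end{itemize}
Indeed, the exponential integral extends to a valuation on polyhedra that vanishes on those containing a line, and duality preserves linear relations among indicator functions of cones~\cite{Barv}. This gives (E1). It also gives (E2), since the duals of the tangent cones subdivide~$C^\vee$.

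Let $\T\subseteq\GL(n+1)$ be the diagonal torus, and let $U$ and $U^-$ be the upper and lower unipotent subgroups. Refine the chambers to a smooth fan with support~$\mathcal C$. By (E1), this does not change our sums, so until the end of the proof of Proposition~\ref{prop:localization} the letter $C$ denotes a maximal cone of this fan. The fan defines a smooth complete $G\times G$-variety $Y\supseteq G$ with the following properties (see \cite[Section~6.2]{BK} and~\cite{Bri98}).
\begin{itemize}
 \item[-] Let $\A_C=\operatorname{Spec}\C[-C^\vee\cap M]\supseteq\T/\C^*$. Multiplication extends to an open embedding $U^-\times\A_C\times U\to Y$.
 \item[-] The fixed points of $\T\times\T$ are the translates of the origins $o_C\in\A_C$ by $\mathfrak S_{n+1}\times\mathfrak S_{n+1}$. These translates are all distinct.
 \item[-] The variety $Y$ dominates the wonderful compactification. In particular it maps to the space~$\p^m$ of matrices, and $o_C$ maps to $\operatorname{diag}(1,0,\dots,0)$.
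\end{itemize}
Let $H$ be the pullback to~$Y$ of the hyperplane class of~$\p^m$. Let $\Gamma\subseteq Y\times\G\times\G$ be the closure of the set of triples $(\sigma,V,\sigma V)$. It is invariant under $\GL(n+1)\times\GL(n+1)$, acting as in~\eqref{eq:action}. We write $\pr_1$ and $\pr_2$ for the projections to the two copies of~$\G$.

We use $\T\times\T$-equivariant cohomology, and we denote the first Chern class of a character $(\chi,\chi')$ by $-\chi(x)+\chi'(y)$. Let $\mu_1,\dots,\mu_n$ be the basis of~$M$ that generates~$C^\vee$. The chart at~$o_C$ shows that
\begin{equation}\label{eq:euler}
 c_{\mathrm{top}}(T_{o_C}Y)=\Delta(x)\Delta(y)\prod_i\mu_i(x+y)=\frac{\Delta(x)\Delta(y)}{E_C(x+y)},
 \qquad H|_{o_C}=x_0+y_0 .
\end{equation}

\begin{lemma}\label{lem:restriction}
Order the monomial basis of~$W$ according to~$C$. Then the restriction of~$[\Gamma]$ to $\{o_C\}\times\G\times\G$ is $\sum_I[\Omega^I\times\Omega_I]$.
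\end{lemma}

\begin{proof}
Let $\Gamma_C\subseteq\A_C\times\G\times\G$ be the closure of the set of triples $(t,V,tV)$. Over the point $(u^-,t,u)$ of the chart, apply the map $(V,V')\mapsto(uV,(u^-)^{-1}V')$. This defines an equivariant automorphism, which is the identity over~$o_C$ and takes $\Gamma$ to $U^-\times\Gamma_C\times U$. So it suffices to compute~$[\Gamma_C]$.

The characters $\chi_j-\chi_{j-1}$ lie in $-C^\vee$, so they define a morphism $\A_C\to\A^N$. It is equivariant with respect to $\T\times\T\to\D\times\D$. Over the open torus of~$\A_C$, the preimage of~$F$ coincides with~$\Gamma_C$ as a scheme. Over the complement it has smaller dimension, by Lemma~\ref{lem:diagonal}. Hence $[\Gamma_C]$ is the pullback of~$[F]$, which was computed in the same lemma.
\end{proof}

For an equivariant class on the first copy of~$\G$, let $\varepsilon$ denote the coefficient of~$1$ in its expansion in the Schur basis. Put
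\[
 D^C_\lambda=\det\bigl(K^C_{\lambda_i+b-i,\,b-j}\bigr)_{0\le i,j\le b}.
\]

\begin{lemma}\label{lem:determinant}
With $\Omega^I$ in the first copy of\/ $\G$ and $\Omega_I$ in the second, we have
\[
 \sum_I\varepsilon\bigl([\Omega^I]\bigr)\int_{\Omega_I}s_\lambda=D^C_\lambda .
\]
\end{lemma}

\begin{proof}
Write $\xi_j=\chi_j(x)$ and $\eta_j=\chi_j(y)$. Let $\theta_j$ be the first Chern class of the dual of the line~$\C f_j$. Then $[\Omega^I]$ is the factorial Schur polynomial \cite[Chapter~9]{AnF}
\[
 [\Omega^I]=\det\Bigl(\prod_{j<i_k}(\zeta_l-\theta_j)\Bigr)_{k,l}\Big/\prod_{k<l}(\zeta_k-\zeta_l).
\]

On the second copy of~$\G$ we have $\theta_j=\xi_j$. Insert Newton's interpolation formula $\zeta^i=\sum_kh_{i-k}(\xi_0,\dots,\xi_k)\prod_{j<k}(\zeta-\xi_j)$ into the bialternant formula for~$s_\lambda$. The Cauchy--Binet formula then expands $s_\lambda$ in the classes~$[\Omega^I]$, and duality gives
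\[
 \int_{\Omega_I}s_\lambda=\det\bigl(h_{\lambda_k+b-k-i_l}(\xi_0,\dots,\xi_{i_l})\bigr)_{k,l}.
\]

On the first copy we have $\theta_j=-\eta_j$. Expanding the products in powers of~$\zeta_l$ gives in the same way
\[
 \varepsilon\bigl([\Omega^I]\bigr)=\det\bigl(e_{i_l-(b-k)}(\eta_0,\dots,\eta_{i_l-1})\bigr)_{l,k}.
\]
By Cauchy--Binet again, the sum over~$I$ of the products of these minors is~$D^C_\lambda$.
\end{proof}

\begin{proposition}\label{prop:localization}
For every $\lambda$ and every $k\ge0$,
\[
 \varepsilon\Bigl(\pr_{1*}\bigl(H^k\cdot\pr_2^*s_\lambda\cdot[\Gamma]\bigr)\Bigr)
 =\Bigl\langle(x_0+y_0)^k\sum_CE_C(x+y)\,D^C_\lambda\Bigr\rangle .
\]
\end{proposition}

\begin{proof}
In the localized equivariant cohomology of~$Y$ we have $1=\sum_o[o]/c_{\mathrm{top}}(T_oY)$, where $o$ runs over the fixed points. Insert this in the left-hand side. By~\eqref{eq:euler} and Lemmas~\ref{lem:restriction} and~\ref{lem:determinant}, the point $o_C$ contributes
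\[
 (x_0+y_0)^kE_C(x+y)\,D^C_\lambda\big/\bigl(\Delta(x)\Delta(y)\bigr).
\]
The classes $[\Gamma]$ and $H$, and all Schur classes, are equivariant for $\GL(n+1)\times\GL(n+1)$. So the translates of~$o_C$ contribute the same expression with permuted variables.
\end{proof}

\begin{theorem}\label{thm:algebraic}
Let $V_a$ and $V_b$ be general. If $pq>m$, then $\Sol$ is empty. If $pq\le m$, then $\Sol$ is non-empty of pure dimension $m-pq$, and its closure in~$\p^m$ has degree
\[
 \mathcal N=\Bigl\langle(x_0+y_0)^{m-pq}\sum_CE_C(x+y)\det\bigl(K^C_{b+q-i,\,b-j}\bigr)_{0\le i,j<p}\Bigr\rangle .
\]
If $pq=m$, then for arbitrary $V_a$ and $V_b$ the set $\Sol$ has at most $\mathcal N$ isolated points.
\end{theorem}

\begin{proof}
Existence and dimension were settled in Section~\ref{sec:existence}. Let $k=m-pq$, and let $\lambda$ have $p$ parts equal to~$q$. The matrix $(K^C_{i,j})$ is triangular with ones on the diagonal, so $D^C_\lambda$ reduces to the $p\times p$ determinant in the statement. The push-forward in Proposition~\ref{prop:localization} has degree zero. It is therefore an integer, equal to~$\mathcal N$, and we can compute it by forgetting the action and restricting to a point $V_b\in\G$.

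The part of~$\Gamma$ over $Y\setminus G$ has dimension less than $m+\dim\G$. So its fiber under~$\pr_1$ over a general~$V_b$ has dimension less than~$m$. It follows that $[\Gamma]$ restricts to the class of the closure $\Gamma_b\subseteq Y\times\G$ of the graph of $\sigma\mapsto\sigma V_b$. Thus $\mathcal N=\int_{\Gamma_b}H^ks_\lambda$.

Let $L\subseteq\p^m$ be a general linear space of codimension~$k$, and let $V_a$ be general. By Kleiman's theorem, the preimage of $L\times Z(V_a)$ under $\Gamma_b\to\p^m\times\G$ is finite and reduced, and it lies over~$G$. So $L\cap\Sol$ consists of $\mathcal N$ points.

For the last claim, consider the variety of all triples $(\sigma,V_a,V_b)$ with $\sigma V_b\in Z(V_a)$. It is a bundle of Schubert varieties over the space of pairs $(\sigma,V_a)$, so it is irreducible. Its projection to the smooth variety of pairs $(V_a,V_b)$ has degree~$\mathcal N$. By Zariski's main theorem, the points that are isolated in their fibers form an open subset of an irreducible finite cover of degree~$\mathcal N$. As the base is normal, each fiber of this cover has at most $\mathcal N$ points.
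\end{proof}

The same argument works for other groups. Let $\widetilde G$ be a connected reductive group with maximal torus~$\T$, and let $W$ be any representation of dimension $N+1$. Let $G$ be the quotient of~$\widetilde G$ by a closed central subgroup that acts by scalars. Replace $M$ by the character lattice of the image of~$\T$ in~$G$, the cone $\mathcal C$ by the dominant chamber, $\mathfrak S_{n+1}$ by the Weyl group, and $\Delta$ by the product of the positive roots. On each chamber, list the weights of~$W$ with multiplicities as $\chi_0\ge\dots\ge\chi_N$.

\begin{theorem}\label{thm:reductive}
In this setting, suppose that a general $V\in\G$ has finite stabilizer in~$G$. Then, for every~$\lambda$, the function $\bigl\langle\sum_CE_C(x+y)D^C_\lambda\bigr\rangle$ is a polynomial, and its value at $y=0$ is the $\T$-equivariant integral
\[
 |\Stab(V)|\int_{\overline{GV}}s_\lambda .
\]
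These integrals determine the equivariant class of\/~$\overline{GV}$.
\end{theorem}

\begin{proof}
The variety $Y$, with the charts and fixed points described above, exists for every connected reductive group~\cite{BK,Bri98}. The proofs of Lemmas~\ref{lem:restriction} and~\ref{lem:determinant} apply to any basis of weight vectors and do not require distinct weights. So Proposition~\ref{prop:localization} holds with $k=0$.

Applying $\varepsilon$ and setting $y=0$ is the same as restricting to the first torus and to the point $V$ of the first Grassmannian. As in the previous proof, $[\Gamma]$ restricts to the class of the closure of the graph of $\sigma\mapsto\sigma V$. This closure maps onto $\overline{GV}$ with degree~$|\Stab(V)|$. The last claim is Poincar\'e duality on~$\G$.
\end{proof}

We return to $G=\PGL(n+1,\C)$.

\begin{remark}\label{rem:evaluate}
The following shortcut helps in evaluating a constant $\langle F\rangle$. Expand $F$ as a power series in~$y$. Only the part of degree $\binom{n+1}2$ in~$y$ contributes to the constant term. On this part, the sum over~$\rho'$ is integration over the flag variety. It sends a monomial whose exponents are a permutation of $(n,\dots,1,0)$ to the sign of the permutation, and all other monomials to zero. In particular, we may compute modulo the ideal~$J$ generated by the symmetric polynomials in~$y$ without constant term.
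\end{remark}

\begin{remark}
Let $n=1$, assume~\eqref{eq:star}, and put $\theta_i=d/2-i$. By Remark~\ref{rem:evaluate}, only two sets~$I$ in Lemma~\ref{lem:determinant} contribute. With $S=s_\lambda(\theta_0,\dots,\theta_b)$ and $S'=s_\lambda(\theta_0,\dots,\theta_{b-1},\theta_{b+1})$, they give
\[
 \mathcal N=2(b+1)(d-b)(S-S')-4S .
\]
For $\lambda=(3)$ this is $6\binom{a+3}3\binom{b+3}3$, and for $\lambda=(1,1,1)$ it is $6\binom{a+1}3\binom{b+1}3$. These are the numbers of~\cite{GS}.

Now let $n=2$, $d=3$, $a=b=3$ and $c=5$, so that $p=2$ and $q=4$. There are four chambers, separated by the values $\frac12$, $1$ and $2$ of $(\omega_1-\omega_2)/(\omega_0-\omega_1)$. The determinant is $K_{7,3}K_{6,2}-K_{7,2}K_{6,3}$. Apply Remark~\ref{rem:evaluate} with $x=(1,0,-1)$. The pairs of permutations $\pm(1,0,-1)$, $\pm(0,1,-1)$ and $\pm(1,-1,0)$ contribute $6576$, $-813$ and $15477$. Hence $\mathcal N=21240$.
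\end{remark}

We can now answer the geometric question.

\begin{theorem}\label{thm:lifts}
Let $X_a\subseteq\p^a$ and $X_b\subseteq\p^b$ be general Veronese projections of type $(n,d)$, with $a,b>n$. They have a common lift in~$\p^c$ if and only if $pq\le m$. If $pq=m$, they have exactly $\mathcal N$ common lifts, with $\mathcal N$ as in Theorem~\ref{thm:algebraic}.
\end{theorem}

\begin{proof}
The first claim follows from Propositions~\ref{prop:translation} and~\ref{prop:existence}. If $pq=m$, then $\dim(V_a+\sigma V_b)=c+1$ for every $\sigma\in\Sol$, by Lemma~\ref{lem:kleiman}. So $\sigma$ determines~$V_c$, and the lifts correspond to the $\mathcal N$ points of~$\Sol$.
\end{proof}

\section{Orbits of general hypersurfaces}
\label{sec:hyper}

Let $b=0$ and $d\ge3$. A general form $f\in W$ then has finite stabilizer in~$G$. We rewrite the formula so that the only denominators inside the brackets are the simple roots $\alpha_i(\omega)=\omega_{i-1}-\omega_i$. Choose a general real number $\kappa_\chi$ for each exponent~$\chi$, and consider the affine functions $\varphi_\chi=\chi-\kappa_\chi$ on the hyperplane $\sum\omega_i=0$.

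\begin{definition}
Let $S$ be a non-empty set of exponents and $R$ a set of simple roots, with $|S|+|R|=n+1$. Suppose that $R$ and the differences of elements of~$S$ generate a sublattice of finite index~$\nu$ in~$M$. Then there is a unique point~$\omega$ at which the roots in~$R$ vanish and the functions $\varphi_\chi$ with $\chi\in S$ take a common value. We call $(S,R)$ a \emph{node} if $\omega\in\mathcal C$. We write $A$ for the set of exponents~$\chi$ such that $\varphi_\chi(\omega)$ exceeds the common value.
\end{definition}

\begin{theorem}\label{thm:nodes}
For a general form $f$ of degree $d\ge3$ in $n+1$ variables,
\[
 |\Stab(f)|\cdot\deg\overline{Gf}=
 \Biggl\langle\,\sum_{\mathrm{nodes}}\nu\,
 \frac{h_{m+1-|A|-|S|}\bigl(\chi(x):\chi\in A\cup S\bigr)\prod_{\chi\in A}\chi(y)}
 {\prod_{\alpha\in R}\alpha(x+y)}\Biggr\rangle .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:reductive}, the left-hand side is $\langle\sum_CE_C(x+y)K^C_{m,0}\rangle$. Let $\tau$ be a variable, and put $g_\chi=\chi(y)/(\tau-\chi(x))$. Then $K^C_{m,0}$ is the coefficient of $\tau^{-m-1}$ in the expansion at infinity of
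\[
 \sum_\psi\frac1{\tau-\psi(x)}\prod_{\chi>\psi\text{ on }C}g_\chi ,
\]
where $\psi$ runs over all exponents.

Fix $\psi$. Its summand depends only on the position of~$C$ relative to the hyperplanes $\chi=\psi$. By (E1), we may sum it over the chambers of this smaller arrangement. Now replace these hyperplanes by their general translates $\varphi_\chi=\varphi_\psi$, which cut $\mathcal C$ into regions. Each chamber is the recession cone of exactly one region, which lies on the corresponding sides of all the hyperplanes. The other regions have recession cones of smaller dimension. By (E2), we may therefore sum over the tangent cones at the vertices of all regions.

The vertices are the points $\omega$ of the nodes $(S,R)$ with $\psi\in S$. There are $2^{|S|-1}$ regions around such a vertex. Their tangent cones are simplicial, and together they contribute
\[
 \frac{\nu\prod_{\chi\in A}g_\chi}{\prod_{\alpha\in R}\alpha(x+y)}\cdot
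 \frac1{\tau-\psi(x)}\prod_{\chi\in S\setminus\{\psi\}}\frac{g_\chi-1}{(\chi-\psi)(x+y)} .
\]
The part after the dot equals
\[
 \prod_{\chi\in S}\frac1{\tau-\chi(x)}\;
 \prod_{\chi\in S\setminus\{\psi\}}\frac{\chi(x+y)-\tau}{\chi(x+y)-\psi(x+y)} .
\]
By Lagrange interpolation, the sum of the last product over $\psi\in S$ is~$1$. Taking the coefficient of $\tau^{-m-1}$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:surfaces}
The orbit closure of a general surface of degree $d\ge4$ in~$\p^3$ has degree
\begin{multline*}
 d^{15}-23378355\,d^6+301204820\,d^5-1561932330\,d^4\\
 +4057402884\,d^3-5256602880\,d^2+2701788480\,d .
\end{multline*}
For $d=4$ this is $270\,351\,360$.
\end{theorem}

\begin{proof}
The stabilizer is trivial~\cite{MM}, so we have to evaluate the sum in Theorem~\ref{thm:nodes}. Write monomials in the affine coordinates $s=z_1/z_0$, $t=z_2/z_0$ and $u=z_3/z_0$. Order them by degree, then by the exponent of~$u$, then by that of~$t$:
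\[
 1,\ s,\ t,\ u,\ s^2,\ st,\ t^2,\ su,\ tu,\ u^2,\ s^3,\ s^2t,\ \dots
\]
Choose each $\kappa_\chi$ much larger than all the previous ones.

Say that $\chi'$ precedes~$\chi$ if $\chi'-\chi$ is a non-empty sum of simple roots. In that case $\varphi_{\chi'}>\varphi_\chi$ on~$\mathcal C$. So for every node, $A$ is closed under taking predecessors, and $S$ consists of minimal elements of its complement. By Remark~\ref{rem:evaluate}, we may discard the nodes with $|A|>6$. We may also discard those with $u\in A$. Indeed, $A$ then contains $1,s,t,u$, and
\[
 \prod_{i=0}^3\bigl((d-1)y_0+y_i\bigr)\equiv(d-1)^4y_0^4\equiv0\pmod J .
\]

Let $L_k$ stand for the list $1,s,\dots,s^{k-1}$. The remaining sets $A$ consist of some $L_k$ and an initial part of the list $t,st,t^2$. Solving the linear equations for~$\omega$ in these cases leaves the following $23$ nodes, written as $(A\mid S)$.
\[
\renewcommand{\arraystretch}{1.3}
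\begin{array}{l|l}
 R & (A\mid S)\\ \hline
 \alpha_1,\alpha_2,\alpha_3 & (\emptyset\mid1),\quad(L_1\mid s),\quad(L_2\mid t),\quad(L_2,t\mid u)\\ \hline
 \alpha_1,\alpha_3 & (L_k\mid t,s^k)\ \ (2\le k\le6),\quad(L_k,t\mid u,s^k)\ \ (2\le k\le5)\\ \hline
 \alpha_1,\alpha_2 & (L_2,t\mid u,s^2),\quad(L_3,t\mid u,st),\\
  & (L_3,t,st\mid u,t^2),\quad(L_3,t,st,t^2\mid u,s^3)\\ \hline
 \alpha_1 & (L_k,t\mid u,st,s^k)\ \ (3\le k\le5),\quad(L_3,t,st\mid u,t^2,s^3),\\
  & (L_4,t,st\mid u,t^2,s^2t),\quad(L_4,t,st\mid u,s^2t,s^4)
\end{array}
\]
The index $\nu$ is $2$ for $(L_3,t,st\mid u,t^2,s^3)$ and $1$ for all other nodes.

For a given~$d$, the nodes that involve a monomial of degree greater than~$d$ must be omitted. If $d\ge4$, this makes no difference. For such a node $A$ contains $L_{d+1}$, and the product of the corresponding $\chi(y)$ is symmetric in $y_0,y_1$ of degree greater than~$4$. It lies in~$J$, since the Grassmannian of lines in~$\p^3$ has dimension~$4$.

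It remains to expand these $23$ explicit terms by the rule of Remark~\ref{rem:evaluate}. This is plain arithmetic, and we record only the subtotals. For $k=16-|A|-|S|$, and with $\chi$ running over $A\cup S$, we have
\[
 h_k\bigl(\chi(x)\bigr)=\sum_j\tbinom{15}{j}(dx_0)^j\,h_{k-j}\bigl(\chi(x)-dx_0\bigr),
\]
and the arguments on the right do not depend on~$d$. Take the entries of~$x$ to be the four fourth roots of unity. The terms with $j\ge4$ add up to~$d^{15}$. The terms with a given $j\le3$ add up to $\binom{15}jd^{j+1}c_j$, where
\begin{align*}
 c_3&=-51381\,d^2+244024\,d-268176,\\
 c_2&=1811180\,d^2-8766240\,d+9739584,\\
 c_1&=-34630470\,d^2+170427536\,d-191113440,\\
 c_0&=478333524\,d^2-2389901280\,d+2701788480 .
\end{align*}
The total is the polynomial in the statement.
\end{proof}

\begin{remark}
Two known results provide independent checks. At $d=3$ the polynomial takes the value $-6401970$, and the nodes that must be omitted account for $-27\cdot240670$. The difference is $96120$, the degree for cubic surfaces~\cite{BTW,DPT}.

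For $n=2$, the same choice of the $\kappa_\chi$ leaves six nodes with $|A|\le3$. They are $(\emptyset\mid1)$, $(L_1\mid s)$, $(L_2\mid t)$ and $(L_2,t\mid s^2)$ with $R=\{\alpha_1,\alpha_2\}$, and $(L_2\mid t,s^2)$ and $(L_3\mid t,s^3)$ with $R=\{\alpha_1\}$. They give
\[
 d^8-1372\,d^4+7992\,d^3-15879\,d^2+10638\,d,
\]
which is the formula of Aluffi and Faber for a general plane curve~\cite{AF93}.
\end{remark}

\end{document}
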